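\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\nr}{\operatorname{N}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nice}{\operatorname{Nice}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
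\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\Pis}{\Pi^*_{\rm cus}(l,\gq)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Weighted low-lying zeros by convexity]{Weighted low-lying zeros of symmetric power $L$-functions: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugiyama determined the one-level density of low-lying zeros of the symmetric power $L$-functions $L(s,\Sym^r(\pi))$ of Hilbert modular forms of large prime level, weighted by $L(\frac{z+1}{2},\Sym^2(\pi))$ with $z\in[0,1]$. His proof rests on an explicit trace formula of Jacquet--Zagier type. We give a short proof which avoids that formula. The required twisted first moment is estimated by elementary means on a line to the right of $\Re(s)=1$, and the Phragm\'en--Lindel\"of principle carries the estimate into the critical strip. The argument applies to every totally real field and all even weights at least $4$, and it admits a larger class of test functions.
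\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. In the symplectic and orthogonal cases the predicted densities are
\[W({\rm Sp})(x)=1-\frac{\sin 2\pi x}{2\pi x},\qquad W({\rm O})(x)=1+\frac12\delta_0(x),\]
with $\delta_0$ the Dirac mass at $0$. For restricted test functions, this was confirmed for elliptic cusp forms by Iwaniec, Luo and Sarnak \cite{ILS}, and for their symmetric powers by G\"ulo\u{g}lu \cite{Guloglu} and by Ricotta and Royer \cite{RR}.

The density may change when the family is weighted by central $L$-values, as Kowalski, Saha and Tsimerman \cite{KST} and Knightly and Reno \cite{KR} observed. Sugiyama \cite{Sugiyama} found such a change for symmetric power $L$-functions weighted by symmetric square $L$-values. Further examples have since been given, for instance in \cite{Fazzari} and \cite{WYZ}. The purpose of this article is to give a short proof of Sugiyama's theorem.

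\subsection{Density weighted by symmetric square $L$-values}
Let $F$ be a totally real field of degree $d_F$, with integer ring $\go$, ad\`ele ring $\AA$, absolute discriminant $D_F$ and set of real places $\Sigma_\infty$. Fix a family $l=(l_v)_{v\in\Sigma_\infty}$ of positive even integers and put $\underline{l}=\min_v l_v$. For a non-zero prime ideal $\gq$ of norm $q=\nr(\gq)$, let $\Pis$ be the finite set of cuspidal automorphic representations $\pi$ of $\PGL_2(\AA)$ of conductor $\gq$ whose component at each $v\in\Sigma_\infty$ is the discrete series of weight $l_v$.

We write $L(s,\Sym^r(\pi))$ for the completed $L$-function. As in \cite{RR} and \cite{Sugiyama}, $\Nice(\pi,r)$ is the statement that this function is entire of order $1$ and satisfies
\[L(s,\Sym^r(\pi))=\pm(D_F^{r+1}q^r)^{1/2-s}L(1-s,\Sym^r(\pi)).\]
Its analytic conductor is $Q=q^r\prod_v l_v^{2\lfloor (r+1)/2\rfloor}$. Let $\phi$ be an even Schwartz function such that $\hat\phi(\xi)=\int_\RR\phi(x)e^{-2\pi ix\xi}dx$ has compact support, and put
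\[D(\Sym^r(\pi),\phi)=\sum_{\rho}\phi\Big(\frac{\log Q}{2\pi i}\big(\rho-\tfrac12\big)\Big),\]
the sum being over the zeros of $L(s,\Sym^r(\pi))$ with multiplicity. The weights, and the weighted average of a function $\pi\mapsto A_\pi$ for $z\in[0,1]$, are
\[w_\pi(s)=\frac{L(s,\Sym^2(\pi))}{L(1,\Sym^2(\pi))},\qquad
\Ecal_z(A_\pi)=\frac{\sum_{\pi\in\Pis}w_\pi(\frac{z+1}{2})A_\pi}{\sum_{\pi\in\Pis}w_\pi(\frac{z+1}{2})}.\]
Finally set
\[W_{r,z}(\phi)=\begin{cases}
\hat\phi(0)-\frac12\phi(0)&(\text{$r$ even, $(r,z)\ne(2,0)$}),\\
\hat\phi(0)+\frac12\phi(0)&(\text{$r$ odd}),\\
\hat\phi(0)-\frac32\phi(0)+2\int_\RR\hat\phi(x)|x|dx&((r,z)=(2,0)).
\end{cases}\]
When $\supp(\hat\phi)\subset(-1,1)$, the first two expressions are the integrals of $\phi$ against $W({\rm Sp})$ and $W({\rm O})$.

\begin{thm}[{\cite[Theorem 1.2]{Sugiyama}}]\label{old}
Suppose that $2$ splits completely in $F$ and that $\underline{l}\ge6$. Let $r\in\NN$ and $z\in[0,1]$, and assume $\Nice(\pi,r)$ for all $\gq$ and all $\pi\in\Pis$. Put
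\[\theta=\frac{\underline{l}-3-z}{2d_F},\qquad \beta_2=\frac{\min(\frac12,\theta)}{r(r(1+\theta)+\frac12)}.\]
If $\supp(\hat\phi)\subset(-\beta_2,\beta_2)$, then $\Ecal_z(D(\Sym^r(\pi),\phi))\to W_{r,z}(\phi)$ as $q\to\infty$.
\end{thm}

We prove this in the following stronger form.

\begin{thm}\label{main}
Let $F$ be any totally real field and suppose $\underline{l}\ge4$. Let $r\in\NN$ and $z\in[0,1]$, and assume $\Nice(\pi,r)$ for all $\gq$ and all $\pi\in\Pis$. Put
\[\beta_*=\frac{1+z}{r(r+1)}.\]
Then the denominator of $\Ecal_z$ is positive for large $q$, and if $\supp(\hat\phi)\subset(-\beta_*,\beta_*)$ we have
\[\Ecal_z(D(\Sym^r(\pi),\phi))=W_{r,z}(\phi)+O\Big(\frac1{\log q}\Big),\qquad q\to\infty.\]
\end{thm}

As a function of $\theta>0$, the number $\beta_2$ is largest at $\theta=\frac12$. Hence $\beta_2\le\frac{1}{r(3r+1)}<\beta_*$, and Theorem \ref{main} contains Theorem \ref{old}. We assume neither GRH nor the non-negativity of the weights.

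\subsection{Framework}
As in \cite{Sugiyama}, the explicit formula reduces the problem to an asymptotic formula for $\sum_\pi w_\pi(s)\lambda_\pi(\ga)$, where $\lambda_\pi(\ga)$ is a Hecke eigenvalue. Earlier work obtains such asymptotics from an exact formula valid in the critical strip. The first such formula is due to Zagier \cite{Zagier}. It was put in ad\`elic form by Jacquet and Zagier \cite{JZ}, and made explicit for Hilbert modular forms of square-free level by Sugiyama and Tsuzuki \cite{ST}. The proof in \cite{Sugiyama} uses both the formula of \cite{ST} and the estimates of its hyperbolic and elliptic terms, which involve quadratic $L$-functions and Legendre functions. Over $\QQ$, exact formulas in the level aspect have also been derived from the Petersson formula by Balkanova \cite{Balkanova} and Liu \cite{Liu}. Together with subconvexity they give a better dependence on the twist than ours (see \cite[\S5]{Liu}).

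We keep Zagier's starting point: we take the Rankin--Selberg transform of the kernel of a Hecke operator, and sort matrices by trace and determinant. But we do so only on a line $\Re(s)=\s>1$, and we evaluate only the upper triangular terms. All other terms are bounded together by their absolute values, without distinguishing conjugacy types. This saves a full factor $q$, which is the square root of the conductor of $\Sym^2(\pi)$ up to a constant. The classical proof of the convexity bound, applied to the difference between the moment and its symmetrized main term, then saves $q^{\Re(s)-\e}$ throughout the critical strip. Thus the non-triangular orbital integrals need not be computed or analytically continued. The second main term, which produces the exceptional density at $(r,z)=(2,0)$, is supplied by the functional equation.

The moment is treated in \S\ref{sec2}, starting from the standard facts collected in \S\ref{facts}. In \S\ref{sec3} we deduce Theorem \ref{main} along the lines of \cite{RR}, \cite{KR} and \cite{Sugiyama}. No result of \cite{Sugiyama} or \cite{ST} is used.

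\subsection{Notation}
The symbol $\delta({\rm P})$ is $1$ or $0$ according as ${\rm P}$ holds or not, and $\ga=\square$ means that $\ga$ is the square of an ideal. We write $\gd$ for the different and $\zeta_F(s)$ for the Dedekind zeta function \emph{without} gamma factors. As usual, $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. At a finite place $v$, the integer ring is $\go_v$, with maximal ideal $\gp_v$ of index $q_v$.

Let $\psi$ be the character of $F\backslash\AA$ with components $e^{2\pi ix}$ at the real places. Additive measures are self-dual, so that $\vol(F\backslash\AA)=1$ and $\vol(\go_v)\le1$. We take $d^\times y=dy/|y|$ at real places and $\vol(\go_v^\times)=1$ at finite places. Put $G=\PGL_2$, $n(x)=\sm1x01$ and $a(y)=\sm y001$, and let $B$ be the upper triangular subgroup. We fix a Haar measure on $G(\AA)$ with $\vol(G(\go_v))=1$.

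From now on $\underline{l}\ge4$, and $\ga$ is a non-zero integral ideal prime to $\gq$. Implied constants may depend on $F,l,\s,\e,r,z,\phi$, but not on $\gq$, $\ga$ or the imaginary part of $s$.

\section{Hecke eigenvalues weighted by symmetric square $L$-functions}\label{sec2}

\subsection{Kernel functions and Rankin--Selberg integrals}\label{facts}
Let $\Scal$ be the space of holomorphic cusp forms on $G(F)\backslash G(\AA)$ of weight $l$ and level $K_0(\gq)$. Choose an orthonormal basis $\Bcal$ of $\Scal$ each of whose members $\varphi$ lies in an irreducible representation $\pi_\varphi$. It consists of one newform $\varphi_\pi$ for each $\pi\in\Pis$, and two oldforms for each of the finitely many $\pi$ of weight $l$ and conductor $\go$. Let $\sum_\gn\lambda_\pi(\gn)\nr(\gn)^{-s}$ be the finite part of $L(s,\pi)$. We use four standard facts.

\smallskip
(A) \emph{The Ramanujan bound} \cite{Blasius}. If $\pi$ is unramified at $\gp$, then $\lambda_\pi(\gp^n)=\sum_{j=0}^n\alpha_\gp^{n-2j}$ with $|\alpha_\gp|=1$. In particular $\lambda_\pi(\ga)\ll\nr(\ga)^\e$.

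\smallskip
(B) \emph{The symmetric square} \cite{GJ}. A representation $\pi\in\Pis$ is special at $\gq$, hence not dihedral. So $w_\pi(s)$ is entire and bounded in vertical strips, and
\[C^sw_\pi(s)=C^{1-s}w_\pi(1-s),\qquad C:=D_F^{3/2}q.\]

\smallskip
(C) \emph{The kernel of a Hecke operator} (see \cite{KL}). Define $f=\prod_vf_v$ on $G(\AA)$ as follows. For real $v$ and $g=\sm abcd$, put
\[f_v(g)=\delta(\det g>0)\frac{(2i)^{l_v}(\det g)^{l_v/2}}{(c-b+(a+d)i)^{l_v}}.\]
For finite $v$, let $f_v$ be the characteristic function of the image in $G(F_v)$ of
\[\Delta_v=\{\sm abcd\in{\rm M}_2(\go_v)\mid c\in\gq\go_v,\ (ad-bc)\go_v=\ga\go_v\}.\]
Convolution by $f$ is a multiple of the projection onto $\Scal$ followed by the Hecke operator of index $\ga$. Its kernel on the diagonal is
\begin{equation}\label{kernel}
\sum_{\gamma\in G(F)}f(g^{-1}\gamma g)=\frac{\kappa\nr(\ga)^{1/2}}{q+1}\sum_{\varphi\in\Bcal}\lambda_{\pi_\varphi}(\ga)|\varphi(g)|^2,
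\end{equation}
where $\kappa>0$ depends only on $F$ and $l$. The series converges absolutely and locally uniformly, since all $l_v>2$.

\smallskip
(D) \emph{Rankin's residue formula} (see \cite[\S4]{Shimura}, \cite{JZ}). For a left $B(F)$-invariant function $H$, consider the iterated integral
\[Z(H,s)=\int_{F^\times\backslash\AA^\times}\Big(\int_{F\backslash\AA}H(n(x)a(y))\,dx\Big)|y|^{s-1}d^\times y.\]
For $\varphi\in\Scal$, the integral $Z(|\varphi|^2,s)$ is the unfolded integral of $|\varphi|^2$ against an Eisenstein series of level $\gq$. It converges absolutely for $\Re(s)>1$, and its residue at $s=1$ is $\|\varphi\|^2$ times a positive constant independent of $\varphi$.

\subsection{Estimates in the region of absolute convergence}
Fix $\s\in(1,2)$. Throughout this subsection $\Re(s)=\s$. Put
\begin{align*}
U(s)&=D_F^s\,\zeta_F(s)\prod_{v\in\Sigma_\infty}\frac{\Gamma(s+l_v-1)}{(4\pi)^{s+l_v-1}},\\
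\Phi(s)&=\zeta_F(2s)\prod_{v\in\Sigma_\infty}\Gamma_\RR(s+1)\Gamma_{\mathbb C}(s+l_v-1).
\end{align*}
The product in $\Phi(s)$ is the archimedean factor of $L(s,\Sym^2(\pi))$. We apply $Z(\,\cdot\,,s)$ to \eqref{kernel}, beginning with the right-hand side.

\begin{lem}\label{spectral}
There is $c_\gq>0$, independent of $\ga$ and $s$, such that
\[\sum_{\varphi\in\Bcal}\lambda_{\pi_\varphi}(\ga)Z(|\varphi|^2,s)=\frac{c_\gq U(s)}{(1+q^{-s})\Phi(s)}\sum_{\pi\in\Pis}w_\pi(s)\lambda_\pi(\ga)+O(\nr(\ga)^{1/2}).\]
\end{lem}
\begin{proof}
The value at $a(y)$ of the Whittaker function of $\varphi_\pi$ is a constant multiple of
\[\lambda_\pi(y\gd)\nr(y\gd)^{-1/2}\prod_{v\in\Sigma_\infty}\delta(y_v>0)y_v^{l_v/2}e^{-2\pi y_v},\]
where $\lambda_\pi$ vanishes on non-integral ideals. By Parseval's identity on $F\backslash\AA$, the function $Z(|\varphi_\pi|^2,s)$ is therefore a constant multiple of
\[\frac{U(s)}{\zeta_F(s)}\sum_\gn\frac{\lambda_\pi(\gn)^2}{\nr(\gn)^s}=\frac{U(s)L(s,\Sym^2(\pi))}{(1+q^{-s})\Phi(s)}.\]
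The last equality is the usual comparison of Euler factors; at $\gq$ both the series and the $L$-function have the factor $(1-q^{-1-s})^{-1}$. Taking residues at $s=1$ and using (D), we see that the constant is $c_\gq/L(1,\Sym^2(\pi))$ with $c_\gq>0$ independent of $\pi$.

Now let $\pi$ have conductor $\go$, and let $\varphi_0$ be its newform of norm $1$. Then $\Scal\cap\pi$ is spanned by $\varphi_0$ and $\varphi_1(g)=\varphi_0(ga(\varpi^{-1}))$, where $\varpi$ is a uniformizer at $\gq$. These are unit vectors, and by (A)
\[|\langle\varphi_0,\varphi_1\rangle|=\frac{q^{1/2}|\lambda_\pi(\gq)|}{q+1}\le\frac{2\sqrt2}{3}<1.\]
So every unit vector $\varphi\in\Scal\cap\pi$ satisfies $|\varphi|^2\ll|\varphi_0|^2+|\varphi_1|^2$ pointwise. A change of variable gives $Z(|\varphi_1|^2,\s)=q^{1-\s}Z(|\varphi_0|^2,\s)$. The finitely many $\varphi_0$ do not depend on $\gq$, so $Z(|\varphi|^2,s)\ll1$. By (A), the oldforms contribute $O(\nr(\ga)^{1/2})$.
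\end{proof}

Write the left-hand side of \eqref{kernel} as $K_B(g)+K'(g)$, where $K_B$ is the sum over $\gamma\in B(F)$ and $K'$ is the rest.

\begin{lem}\label{borel}
There is $\kappa'>0$, depending only on $F$ and $l$, such that
\[Z(K_B,s)=\kappa'\,\delta(\ga=\square)\nr(\ga)^{(1-s)/2}U(s).\]
\end{lem}
\begin{proof}
We have
\[K_B(n(x)a(y))=\sum_{\alpha\in F^\times}\sum_{b\in F}f\begin{pmatrix}\alpha&(b+(\alpha-1)x)/y\\0&1\end{pmatrix}.\]
For $\alpha\ne1$, the integral of the inner sum over $x\in F\backslash\AA$ is $|y|\int_\AA f\sm\alpha u01du$. This vanishes: at a real place the integrand is zero if $\alpha_v<0$, and $\int_\RR(-u+(\alpha_v+1)i)^{-l_v}du=0$ if $\alpha_v>0$.

For $\alpha=1$, put $h(u)=f(n(u))$. A scalar multiple of $n(u)$ has square determinant, so $h=0$ unless $\ga=\gb^2$. In that case $h$ is the product of $\prod_{v\in\Sigma_\infty}(1+iu_v/2)^{-l_v}$ and the characteristic function of $\prod_{v<\infty}\gb^{-1}\go_v$. Its Fourier transform $\hat h(y)=\int_\AA h(u)\psi(uy)du$ equals
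\[D_F^{-1/2}\nr(\gb)\prod_{v<\infty}\delta(y_v\in\gb\gd^{-1}\go_v)\prod_{v\in\Sigma_\infty}\delta(y_v>0)\frac{(4\pi)^{l_v}}{\Gamma(l_v)}y_v^{l_v-1}e^{-4\pi y_v}.\]
As $\hat h(0)=0$, Poisson summation gives $\sum_{b\in F}h(b/y)=|y|\sum_{\xi\in F^\times}\hat h(\xi y)$. Hence
\[Z(K_B,s)=\int_{\AA^\times}\hat h(y)|y|^sd^\times y=\kappa'\nr(\gb)^{1-s}U(s)\]
with $\kappa'=D_F^{-1/2}\prod_{v\in\Sigma_\infty}(4\pi)^{l_v}/\Gamma(l_v)$.
\end{proof}

\begin{lem}\label{rest}
We have $Z(K',s)\ll\nr(\ga)^{(\s+1)/2}q^{-\s}$.
\end{lem}
\begin{proof}
For $t\in F$ and $\nu\in F^\times$, put
\[g_{t,\nu}(x,y)=\begin{pmatrix}-x&-(x^2+tx+\nu)/y\\y&x+t\end{pmatrix}.\]
This matrix has trace $t$ and determinant $\nu$. Scaling the lower left entry to $1$, we write each $\gamma\in G(F)-B(F)$ uniquely as $g_{t,\nu}(u,1)$ with $t,u\in F$ and $\nu\in F^\times$. For $g=n(x)a(y)$ we then have $g^{-1}\gamma g=g_{t,\nu}(x+u,y)$. Moreover
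\begin{equation}\label{scaling}
g_{\alpha t,\alpha^2\nu}(\alpha x,\alpha y)=\alpha\,g_{t,\nu}(x,y).
\end{equation}
Take absolute values termwise. The sum over $u$ unfolds the $x$-integral to $\AA$. By \eqref{scaling}, the sum over $\nu$ in a fixed square class unfolds the $y$-integral to $\{\pm1\}\backslash\AA^\times$. Thus
\begin{equation}\label{unfolded}
|Z(K',s)|\le\sum_{\nu\in F^\times/(F^\times)^2}\ \sum_{t\in F}\ \prod_vI_v(t,\nu),
\end{equation}
where
\[I_v(t,\nu)=\int_{F_v^\times}\int_{F_v}|f_v(g_{t,\nu}(x,y))|\,|y|_v^{\s-1}dx\,d^\times y.\]
By \eqref{scaling} again, $I_v(\alpha t,\alpha^2\nu)=|\alpha|_v^\s I_v(t,\nu)$ for $\alpha\in F_v^\times$.

Looking at the determinant and the trace, we see that a term of \eqref{unfolded} vanishes unless $\nu$ is totally positive and
\[\nu\go=\ga\gc^2,\qquad t\in\gc\]
for a fractional ideal $\gc$. Two such $\nu$ differ by an element of the group $\{\nu\in F^\times\mid\nu\go=\square\}$. This group is finite modulo $(F^\times)^2$, because the class group and $\go^\times/(\go^\times)^2$ are finite. So only $O(1)$ classes $\nu$ occur. Fix one of them.

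\emph{Finite places.} Scaling by a generator of $\gc\go_v$, we arrange that $t\in\go_v$ and $\nu\go_v=\ga\go_v$. Over all finite $v$, this extracts the factor $\nr(\gc)^{-\s}$. The integrand now vanishes unless $g_{t,\nu}(x,y)$ itself lies in $\Delta_v$, that is,
\[x\in\go_v,\qquad y\in\gq\go_v,\qquad x^2+tx+\nu\in y\go_v.\]
Let $y\go_v=\gp_v^j$. If $x$ and $x_0$ both satisfy these conditions, then $(x-x_0)(x+x_0+t)\in\gp_v^j$, so one of the two factors lies in $\gp_v^{\lceil j/2\rceil}$. The admissible $x$ thus have measure at most $2q_v^{-\lceil j/2\rceil}$, and all $j\ge1$ together contribute at most
\[2q_v^{1-\s}\sum_{j\ge1}q_v^{-\lceil j/2\rceil}\le8q_v^{-\s}.\]
The value $j=0$ contributes at most $1$, and it does not occur at $v=\gq$. Since $\s>1$, the original pair $(t,\nu)$ satisfies
\begin{equation}\label{fin}
\prod_{v<\infty}I_v(t,\nu)\le\nr(\gc)^{-\s}\,8q^{-\s}\prod_{v<\infty}(1+8q_v^{-\s})\ll\nr(\gc)^{-\s}q^{-\s}.
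\end{equation}

\emph{Real places.} Put $\tau_v=t_v/\sqrt{\nu_v}$, so that $I_v(t,\nu)=\nu_v^{\s/2}I_v(\tau_v,1)$. For $g=\sm abcd$ of determinant $1$ we have
\[|f_v(g)|=2^{l_v}(2+a^2+b^2+c^2+d^2)^{-l_v/2}.\]
Dropping $b^2$, and using $l_v\ge4$ and $1<\s<2$, we get
\begin{equation}\label{inf}
I_v(\tau,1)\ll\iint_{\RR^2}\frac{|y|^{\s-2}\,dx\,dy}{(1+|\tau|+|x|+|y|)^{4}}\ll(1+|\tau|)^{\s-4}\le(1+|\tau|)^{-2}.
\end{equation}

\emph{The sum over $t$.} As $\prod_{v\in\Sigma_\infty}\nu_v=\nr(\ga)\nr(\gc)^2$, the bounds \eqref{fin} and \eqref{inf} give
\[\sum_{t\in F}\prod_vI_v(t,\nu)\ll\nr(\ga)^{\s/2}q^{-\s}\sum_{t\in\gc}\prod_{v\in\Sigma_\infty}(1+|\tau_v|)^{-2}.\]
For distinct $t,t'\in\gc$ we have $|\nr(t-t')|\ge\nr(\gc)$, that is, $\prod_v|\tau_v-\tau'_v|\ge\nr(\ga)^{-1/2}$. Hence a half-open cube of side $\nr(\ga)^{-1/(2d_F)}$ in $\RR^{d_F}$ contains at most one of the points $(\tau_v)_v$, and a unit cube contains $O(\nr(\ga)^{1/2})$ of them. Summing over unit cubes, we find that the last sum is $O(\nr(\ga)^{1/2})$.
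\end{proof}

\subsection{Quantitative weighted equidistribution}
Define
\begin{align*}
\Lambda(s,\ga)&=\frac{\kappa c_\gq}{\kappa'(q+1)}\sum_{\pi\in\Pis}w_\pi(s)\lambda_\pi(\ga),\\
M(s,\ga)&=\delta(\ga=\square)\nr(\ga)^{-s/2}\Big\{\Phi(s)+\Big(\frac{\nr(\ga)^{1/2}}{C}\Big)^{2s-1}\Phi(1-s)\Big\}.
\end{align*}
The positive constant in $\Lambda$ cancels in $\Ecal_z$, so its value is not needed. The only pole of $\Phi$ in $\Re(s)>-1$ is at $s=\frac12$, where $\Phi(\frac12+u)=b_{-1}u^{-1}+b_0+O(u)$ with $b_{-1}>0$. The two poles in $M(s,\ga)$ cancel. Thus $M(s,\ga)$ is holomorphic for $-1<\Re(s)<2$, and
\begin{equation}\label{centre}
M(\tfrac12,\ga)=\delta(\ga=\square)\nr(\ga)^{-1/4}\Big\{b_{-1}\log\frac{C^2}{\nr(\ga)}+2b_0\Big\}.
\end{equation}

\begin{thm}\label{moment}
For $0<\e<1$ and $0\le\Re(s)\le1$, we have
\[\Lambda(s,\ga)=M(s,\ga)+O\big(\nr(\ga)^{1/2+\e}q^{-\Re(s)+\e}\big).\]
\end{thm}
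\begin{proof}
Take $\s=1+\e$, and first let $\Re(s)=\s$. On this line $\Phi(s)$ and $\Phi(1-s)$ are bounded. So is $\Phi(s)/U(s)$, which is a constant multiple of
\[D_F^{-s}\,(2^s\Gamma_\RR(s+1))^{d_F}\,\zeta_F(2s)/\zeta_F(s).\]
Apply $Z(\,\cdot\,,s)$ to \eqref{kernel}, insert Lemmas \ref{spectral}, \ref{borel} and \ref{rest}, and multiply by $(1+q^{-s})\Phi(s)/(\kappa'\nr(\ga)^{1/2}U(s))$. This gives
\begin{equation}\label{line}
\Lambda(s,\ga)=\delta(\ga=\square)\nr(\ga)^{-s/2}\Phi(s)+O(\nr(\ga)^{\s/2}q^{-1}).
\end{equation}

Now consider
\[R(s)=C^s\{\Lambda(s,\ga)-M(s,\ga)\}.\]
By (B) and Stirling's formula, $R$ is holomorphic and bounded in the strip $1-\s\le\Re(s)\le\s$. By (B) and the definition of $M$, it satisfies $R(s)=R(1-s)$. On the right edge of the strip, \eqref{line} yields
\[R(s)\ll q^{\s-1}\nr(\ga)^{\s/2}+q^{1-\s}\nr(\ga)^{(\s-1)/2}\ll q^\e\nr(\ga)^{1/2+\e}.\]
The same bound holds on the left edge by symmetry, and hence in the whole strip by the Phragm\'en--Lindel\"of principle. It remains to divide by $C^s$.
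\end{proof}

The next statement takes the place of \cite[Corollary 2.11]{Sugiyama}.

\begin{cor}\label{average}
Fix $z\in[0,1]$ and put $s=\frac{z+1}{2}$. For large $q$ the denominator of $\Ecal_z$ is positive, and for $\nr(\ga)\le q^2$ we have
\[\Ecal_z(\lambda_\pi(\ga))=m(\ga)+O(\nr(\ga)^{1/2+\e}q^{-s+\e}),\]
where $m(\ga)=M(s,\ga)/M(s,\go)$ satisfies
\begin{equation}\label{mbound}
m(\go)=1,\qquad m(\ga)\ll\delta(\ga=\square)\nr(\ga)^{-s/2}.
\end{equation}
If $z=0$, then more precisely
\begin{equation}\label{mcentre}
m(\ga)=\delta(\ga=\square)\nr(\ga)^{-1/4}\Big\{1-\frac{\log\nr(\ga)}{2\log q}+O\Big(\frac1{\log q}\Big)\Big\}.
\end{equation}
\end{cor}
\begin{proof}
If $z>0$, then $M(s,\go)\to\Phi(s)>0$ as $q\to\infty$, and \eqref{mbound} follows from $\nr(\ga)^{1/2}\le C$. If $z=0$, then \eqref{centre} gives $M(\frac12,\go)=2b_{-1}\log q+O(1)$ and \eqref{mcentre}, and hence \eqref{mbound}. In both cases Theorem \ref{moment} shows that the real number $\Lambda(s,\go)$ exceeds a positive constant for large $q$. Now apply Theorem \ref{moment} to the two differences in
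\[\Ecal_z(\lambda_\pi(\ga))-m(\ga)=\frac{\{\Lambda(s,\ga)-M(s,\ga)\}-m(\ga)\{\Lambda(s,\go)-M(s,\go)\}}{\Lambda(s,\go)}.\qedhere\]
\end{proof}

\section{The weighted distribution of low-lying zeros}\label{sec3}

We keep the hypotheses of Theorem \ref{main} and put $s=\frac{z+1}2$. Choose $0<\beta<\beta_*$ with $\supp(\hat\phi)\subset[-\beta,\beta]$, and put $X=Q^\beta\asymp q^{r\beta}$. Since $r\beta<2s/(r+1)$, for large $q$ we have
\begin{equation}\label{range}
X<q,\qquad X^r\le q^2,\qquad X^{(r+1)/2}\le q^{s-\eta}
\end{equation}
with some fixed $\eta>0$.

\subsection{The explicit formula for symmetric power $L$-functions}
For $\gp\ne\gq$, the Satake parameters of $\Sym^r(\pi)$ are $\alpha_\gp^{r-2j}$ with $0\le j\le r$. Let $A_\pi(\gp,k)$ be the sum of their $k$th powers. With the convention $\lambda_\pi(\gp^{-1})=0$, we have $\alpha_\gp^n+\alpha_\gp^{-n}=\lambda_\pi(\gp^n)-\lambda_\pi(\gp^{n-2})$ for $n\ge1$. Therefore
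\begin{equation}\label{power}
A_\pi(\gp,k)=\delta(r\text{ even})+\sum_{\substack{1\le j\le r\\ j\equiv r\ ({\rm mod}\ 2)}}\{\lambda_\pi(\gp^{kj})-\lambda_\pi(\gp^{kj-2})\}.
\end{equation}

By (A) and $\Nice(\pi,r)$, Weil's explicit formula applies (see \cite[Theorem 5.12]{IK}, \cite[\S4]{ILS}). The prime $\gq$ does not occur in it because $X<q$, and it reads
\begin{equation}\label{explicit}
D(\Sym^r(\pi),\phi)=J-\frac2{\log Q}\sum_{\substack{\gp,\ k\ge1\\ \nr(\gp)^k\le X}}A_\pi(\gp,k)\frac{\log\nr(\gp)}{\nr(\gp)^{k/2}}\,\hat\phi\Big(\frac{k\log\nr(\gp)}{\log Q}\Big).
\end{equation}
Here
\[J=\frac1{\log Q}\int_\RR\phi(x)\Big\{\log(D_F^{r+1}q^r)+2\Re\frac{L_\infty'}{L_\infty}\Big(\frac12+\frac{2\pi ix}{\log Q}\Big)\Big\}dx,\]
and $L_\infty$ is the archimedean factor of $L(\,\cdot\,,\Sym^r(\pi))$. It is a product of factors $\Gamma_\RR(\,\cdot+\mu)$ with $\mu\ge0$ depending only on $l$ and $r$. So $J$ is independent of $\pi$, and $J=\hat\phi(0)+O(1/\log q)$ by Stirling's formula.

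We have kept all prime powers in \eqref{explicit}. The weights are not known to be non-negative, so an error term depending on $\pi$ could not simply be passed through $\Ecal_z$.

\subsection{Proof of Theorem \ref{main}}
Let $A(\gp,k)$ be the right-hand side of \eqref{power} with $m$ in place of $\lambda_\pi$, where $m(\gp^{-1})=0$. If $\nr(\gp)^k\le X$, the integral ideals in \eqref{power} are prime to $\gq$ and have norm at most $\nr(\gp)^{kr}\le q^2$. Corollary \ref{average} therefore gives
\[\Ecal_z(A_\pi(\gp,k))=A(\gp,k)+O\big(\nr(\gp)^{kr(1/2+\e)}q^{-s+\e}\big).\]
Apply $\Ecal_z$ to \eqref{explicit}. There are $O(X)$ ideals of norm at most $X$, so these errors contribute
\[\ll q^{-s+\e}\sum_{\nr(\gn)\le X}\nr(\gn)^{(r-1)/2+r\e}\ll q^{-s+\e}X^{(r+1)/2+r\e}\le q^{-\eta+3\e}\]
by \eqref{range}. Taking $\e<\eta/3$, we obtain
\[\Ecal_z(D(\Sym^r(\pi),\phi))=\hat\phi(0)+\sum_{k\ge1}S_k+O\Big(\frac1{\log q}\Big),\]
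where
\[S_k=-\frac2{\log Q}\sum_{\nr(\gp)^k\le X}A(\gp,k)\frac{\log\nr(\gp)}{\nr(\gp)^{k/2}}\,\hat\phi\Big(\frac{k\log\nr(\gp)}{\log Q}\Big).\]
In these sums, \eqref{power} and \eqref{mbound} show that
\[A(\gp,1)=m(\gp^r),\qquad A(\gp,2)=(-1)^r+O(\nr(\gp)^{-1/2}),\qquad A(\gp,k)\ll1.\]
We also use Mertens' estimate $\sum_{\nr(\gp)\le x}\nr(\gp)^{-1}\log\nr(\gp)=\log x+O(1)$. By partial summation, it gives for each fixed $V\in C^1_c([0,\infty))$
\begin{equation}\label{mertens}
\frac1{\log Q}\sum_\gp\frac{\log\nr(\gp)}{\nr(\gp)}V\Big(\frac{\log\nr(\gp)}{\log Q}\Big)=\int_0^\infty V(u)du+O\Big(\frac1{\log q}\Big).
\end{equation}

The terms with $k\ge3$ are dominated by a convergent series, so $\sum_{k\ge3}S_k\ll1/\log q$. For $k=2$, \eqref{mertens} gives
\[S_2=-2(-1)^r\int_0^\infty\hat\phi(2u)du+O\Big(\frac1{\log q}\Big)=\frac{(-1)^{r+1}}2\phi(0)+O\Big(\frac1{\log q}\Big).\]

It remains to treat $S_1$. If $r$ is odd, then $m(\gp^r)=0$ and $S_1=0$. If $r$ is even and $(r,z)\ne(2,0)$, then $rs>1$, and \eqref{mbound} gives
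\[S_1\ll\frac1{\log q}\sum_\gp\frac{\log\nr(\gp)}{\nr(\gp)^{(1+rs)/2}}\ll\frac1{\log q}.\]
If $(r,z)=(2,0)$, then $\log Q=2\log q+O(1)$, and \eqref{mcentre} becomes
\[m(\gp^2)=\nr(\gp)^{-1/2}\Big\{1-\frac{2\log\nr(\gp)}{\log Q}+O\Big(\frac1{\log q}\Big)\Big\}.\]
By Mertens' estimate and \eqref{mertens}, up to an error $O(1/\log q)$ the sum $S_1$ equals
\[-2\int_0^\infty(1-2u)\hat\phi(u)du=-\phi(0)+2\int_\RR\hat\phi(x)|x|dx.\]
In every case $\hat\phi(0)+\sum_kS_k=W_{r,z}(\phi)+O(1/\log q)$. This proves Theorem \ref{main}, and with it Theorem \ref{old}. \qed

\end{document}
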